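\documentclass[11pt]{article}
\usepackage{latexsym}

\newcommand{\W}{{\cal W}}
\newcommand{\qed}{\mbox{$\Diamond$}\vspace{\baselineskip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\noindent {\bf Proof:}}{{\qed}}

\begin{document}
\title{A short injective proof that the numbers of permutations
with $k$ runs are log-concave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We unfold a permutation into an increasing sequence whose last term, rounded
up, is its number of runs. One exchange of tails then proves that the numbers
$R(n,k)$ of $n$-permutations with $k$ runs are log-concave in $k$.
\end{abstract}

\section{Introduction}

Let $p=p_1p_2\cdots p_n$ be a permutation, or any sequence of real numbers in
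which neighbors are distinct. By {\em step $i$} of $p$ we mean the passage
from $p_i$ to $p_{i+1}$; its {\em direction} is either up or down. A {\em run}
is a maximal string of consecutive steps with the same direction, and we
number the runs from left to right. For instance, $346152$ has the four runs
$346$, $61$, $15$ and $52$. Let $R(n,k)$ count the permutations of
$\{1,2,\ldots,n\}$ with $k$ runs. The study of these numbers goes back to
Andr\'e \cite{andre}.

In this paper we give a new proof that they are log-concave, that is,
\[R(n,k-1)\cdot R(n,k+1)\leq R(n,k)^2\]
for all $n$ and $k$. B\'ona and Ehrenborg \cite{be} proved this by dividing
$R_n(z)=\sum_kR(n,k)z^k$ by a power of $1+z$. They treat the quotient by a
partially defined injection on pairs of labeled lattice paths, count the pairs
left over, and finish with the fact that convolution preserves log-concavity.
The other known route is to show that $R_n(z)$ has only real zeros and apply
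Newton's inequalities. Wilf (see \cite[Chapter 1]{book}) derived this stronger
property from its counterpart for the Eulerian polynomials. Ma and Wang
\cite{mawang} derived it from Andr\'e's recurrence for $R(n,k)$, by following
the locations and multiplicities of the zeros as $n$ grows.

Our proof uses no recurrence, generating function or outside result.
It consists of a bijection (Section~\ref{walks}) and an exchange of tails,
justified by one chain of inequalities (Section~\ref{logcon}). Together they
give an explicit injection from pairs of permutations with $k-1$ and $k+1$
runs to pairs of permutations with $k$ runs each.

\section{An interpretation by increasing walks}\label{walks}

Fix $n\geq 2$. As in \cite{be}, we start by recording the rank of each entry
among the entries read so far. We scale the ranks in the manner of
\cite{savage}. Let $Y_i$ be the set of those integer multiples of $1/(i+1)$
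which are not integers. A {\em code} is a sequence $x=(x_1,\ldots,x_n)$ with
$x_i\in Y_i\cap(0,1)$ for all $i$.

\begin{proposition}\label{code}
For a permutation $p$, let $c_i$ be the number of $j\leq i$ with
$p_j\leq p_i$, and let $x_i=c_i/(i+1)$. Then $p\mapsto x$ is a bijection from
$n$-permutations onto codes, and it preserves the direction of every step.
\end{proposition}
\begin{proof}
We recover $p$ from right to left, since $p_i$ is the $c_i$th smallest value
not among $p_{i+1},\ldots,p_n$. If $p_{i+1}>p_i$, then $c_{i+1}\geq c_i+1$,
and otherwise $c_{i+1}\leq c_i$. It remains to note that
$c_i/(i+2)<x_i<(c_i+1)/(i+2)$.
\end{proof}

Replacing each $p_i$ by $n+1-p_i$ reverses all directions. Hence exactly
$R(n,k)/2$ codes have $k$ runs and begin with an up step, that is, with
$x_1=1/2$ and $x_2=2/3$.

Now picture a ball bouncing between $0$ and $1$ at unit speed. Its position
$\phi(t)$ at time $t$ is the distance from $t$ to the nearest even integer.
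Call the interval $(k-1,k)$ {\em cell $k$}. The function $\phi$ maps each cell
bijectively onto $(0,1)$. It goes up on the odd cells and down on the even
ones, and we call this the {\em direction} of the cell. We will replace the
entries of a code by times at which the ball visits them.

\begin{definition}
Step $i$ is {\em short} if $n-i$ is odd, and {\em long} if $n-i$ is even. Set
$b_i(t)=\lceil t\rceil$ in the first case and $b_i(t)=t+2$ in the second.
A {\em walk} is a sequence $y\in Y_1\times\cdots\times Y_n$ such that
\[y_i<y_{i+1}<b_i(y_i)\qquad\mbox{for }1\leq i\leq n-1.\]
A walk is {\em proper} if $y_1=1/2$ and $y_2<3/2$. We write $\W(n,k)$ for the
set of proper walks which end in cell $k$.
\end{definition}

So a short step stays inside one cell, and a long step advances by less than
one period of $\phi$. The two kinds alternate, and the last step is short.

\begin{theorem}\label{bij}
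Applying $\phi$ to each entry is a bijection from $\W(n,k)$ onto the set of
codes which have $k$ runs and begin with an up step. In particular,
$|\W(n,k)|=R(n,k)/2$.
\end{theorem}
\begin{proof}
We have $t\in Y_i$ if and only if $\phi(t)\in Y_i\cap(0,1)$. A proper walk has
$y_2=2/3$ or $y_2=4/3$, so its image is a code beginning with $1/2,2/3$.
Conversely, fix such a code $x$. We show that exactly one proper walk $y$ is
mapped to $x$, and that
\begin{quote}
$(*)$ if a short step of $x$ lies in run $r$, then that step of $y$ lies in
cell $r$.
\end{quote}
As the last step is short, this will prove the theorem.

We build $y$ one short step at a time. If step $i$ is short and $y_i$ has been
chosen, then $y_{i+1}$ must be the preimage of $x_{i+1}$ in the cell of $y_i$.
This point exceeds $y_i$ if and only if the cell has the direction of step $i$
of $x$. So we only have to choose $y_i$, in a cell of that direction.

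If $n$ is even, the first short step is step 1. It goes up, and $y_1=1/2$ lies
in cell 1. If $n$ is odd, the first short step is step 2. We must take
$y_2=2/3$ if it goes up, and $y_2=4/3$ if it goes down. In each case $(*)$
holds.

Now let step $i\geq3$ be short, and let step $i-2$ of $x$ lie in run $r$, so
that $y_{i-1}$ lies in cell $r$. Since $x_i\neq x_{i-1}$, the period
$(y_{i-1},y_{i-1}+2)$ contains exactly two preimages of $x_i$. One lies in
cell $r+1$. The other lies in cell $r$ if step $i-1$ of $x$ has the direction
of cell $r$, which is that of step $i-2$, and it lies in cell $r+2$ otherwise.
The cells of the two preimages have opposite directions, so there is exactly
one choice for $y_i$.

To check $(*)$, count the changes of direction of $x$ between steps $i-2$
and~$i$. If these steps have opposite directions, there is one change, and we
chose cell $r+1$. If they have the same direction, then either step $i-1$
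shares it, there is no change, and we chose cell $r$; or it does not, there
are two changes, and we chose cell $r+2$.
\end{proof}

\begin{example}{\em The permutation $346152$ has the code
$(\frac12,\frac23,\frac34,\frac15,\frac46,\frac27)$ and the walk
$(\frac12,\frac23,\frac54,\frac95,\frac{20}6,\frac{26}7)$. Its short steps
$34$, $61$ and $52$ lie in runs 1, 2 and 4. See Figure~\ref{ball}.}
\end{example}

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(280,92)(0,-18)
\put(0,0){\line(1,0){280}}
\multiput(0,-3)(70,0){5}{\line(0,1){6}}
\multiput(0,0)(140,0){2}{\line(1,1){70}}
\multiput(70,70)(140,0){2}{\line(1,-1){70}}
\put(-3,-15){0}\put(67,-15){1}\put(137,-15){2}\put(207,-15){3}\put(277,-15){4}
\put(35,35){\circle*{4}}\put(20,38){$y_1$}
\put(46.7,46.7){\circle*{4}}\put(33,52){$y_2$}
\put(87.5,52.5){\circle*{4}}\put(92,56){$y_3$}
\put(126,14){\circle*{4}}\put(129,20){$y_4$}
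\put(233.3,46.7){\circle*{4}}\put(238,50){$y_5$}
\put(260,20){\circle*{4}}\put(265,24){$y_6$}
\end{picture}
\caption{The walk of $346152$, marked on the graph of $\phi$}
\label{ball}
\end{center}
\end{figure}

The short steps join the pairs of entries that B\'ona and Ehrenborg \cite{be}
interchange in order to factor $R_n(z)$. Lifting a sequence so that a
statistic becomes an endpoint is the idea of Stanley's note \cite{stanley} on
descents. What is added here is the lift through $\phi$, under which the
possible values of $y_{i+1}$ are the points of $Y_{i+1}$ in a single interval,
both ends of which are nondecreasing in $y_i$.

\section{The log-concavity of $R(n,k)$}\label{logcon}

We now exchange tails, in the manner of Lindstr\"om \cite{lindstrom} and
Gessel and Viennot \cite{gv}. Earlier applications of this method to
log-concavity include \cite{sagan,gasharov,be} and, for arrays with a two-term
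recurrence, \cite{shankar}.

Call $i$ a {\em switch} of a pair of walks $(u,v)$ if both $u_{i+1}$ and
$v_{i+1}$ lie in both of the intervals $(u_i,b_i(u_i))$ and $(v_i,b_i(v_i))$.
In that case
\[u'=(u_1,\ldots,u_i,v_{i+1},\ldots,v_n)\quad\mbox{and}\quad
  v'=(v_1,\ldots,v_i,u_{i+1},\ldots,u_n)\]
are walks. The switches depend only on the unordered pairs $\{u_j,v_j\}$, so
$(u',v')$ has the same switches as $(u,v)$. Therefore exchanging tails at the
{\em first} switch is an involution on the pairs of walks which have a switch.

\begin{theorem}\label{main}
For all positive integers $n$ and $k$, we have
\[R(n,k-1)\cdot R(n,k+1)\leq R(n,k)^2.\]
\end{theorem}
\begin{proof}
The case $n=1$ is trivial. For $n\geq2$, by Theorem~\ref{bij}, it is enough to
give an injection
\[\Phi:\W(n,k-1)\times\W(n,k+1)\longrightarrow\W(n,k)\times\W(n,k).\]
Adding the same integer to all entries of a walk gives a walk. Given $(y,v)$
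in the domain, let $u=y+1$. Then $u_1>v_1$ and $u_n<k<v_n$, so there is an $i$
with $u_i>v_i$ and $u_{i+1}\leq v_{i+1}$. Since $b_i$ is nondecreasing,
\[v_i<u_i<u_{i+1}\leq v_{i+1}<b_i(v_i)\leq b_i(u_i),\]
so $(u,v)$ has a switch. Exchange tails at the first switch to get $(u',v')$,
and set $\Phi(y,v)=(u'-1,v')$.

Both of these walks end in cell $k$. The index 1 is not a switch, because
$v_2<3/2=u_1$. So the two walks have the same first two entries as $y$ and
$v$, respectively, and are proper. Finally, $\Phi$ is injective, being
composed of a translation, an involution and another translation.
\end{proof}

\begin{example}{\em The permutations $12345$ and $13245$ have one and three
runs. They give $u=(\frac32,\frac53,\frac74,\frac95,\frac{11}6)$ and
$v=(\frac12,\frac43,\frac64,\frac{14}5,\frac{17}6)$. The first switch is 3,
and $\Phi$ returns the walks of $34521$ and $35421$, which have two runs each.}
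\end{example}

The other two results announced in \cite{be} can be read off in the same way.
First, put $b_i(t)=t+1$ for all $i$, drop the condition $y_2<3/2$, and replace
$\phi$ by the fractional part. Each code is then the image of exactly one walk
starting at $1/2$, and this walk moves to the next cell exactly at the down
steps. So $\Phi$ shows that the Eulerian numbers, which count permutations by
down steps, are log-concave.

Second, return to our original walks. They have $m=\lfloor(n-2)/2\rfloor$ long
steps other than step 1, and no step has length exactly 1, since $Y_i$ and
$Y_{i+1}$ are disjoint. So each proper walk arises in just one way from a
proper walk with all steps shorter than 1, by lengthening some of those $m$
steps by 1 each. Hence $(1+z)^m$ divides $R_n(z)$. For proofs of this
divisibility by group actions, see \cite{bona,pwz}.

\begin{thebibliography}{99}

\bibitem{andre} {\sc D. Andr\'e,} \'Etude sur les maxima, minima et
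s\'equences des permutations, {\it Ann. Sci. \'Ecole Norm. Sup. (3)} {\bf 1}
(1884), 121--134.

\bibitem{book} {\sc M. B\'ona,} ``Combinatorics of Permutations,'' Chapman \&
Hall/CRC, Boca Raton, 2004.

\bibitem{bona} {\sc M. B\'ona,} Generating functions of permutations with
respect to their alternating runs, {\it S\'em. Lothar. Combin.} {\bf 85}
(2021), Article B85b.

\bibitem{be} {\sc M. B\'ona and R. Ehrenborg,} A combinatorial proof of the
log-concavity of the numbers of permutations with $k$ runs, {\it J. Combin.
Theory Ser. A} {\bf 90} (2000), 293--303.

\bibitem{gasharov} {\sc V. Gasharov,} On the Neggers--Stanley conjecture and
the Eulerian polynomials, {\it J. Combin. Theory Ser. A} {\bf 82} (1998),
134--146.

\bibitem{gv} {\sc I. Gessel and G. Viennot,} Binomial determinants, paths, and
hook length formulae, {\it Adv. Math.} {\bf 58} (1985), 300--321.

\bibitem{lindstrom} {\sc B. Lindstr\"om,} On the vector representations of
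induced matroids, {\it Bull. London Math. Soc.} {\bf 5} (1973), 85--90.

\bibitem{mawang} {\sc S.-M. Ma and Y. Wang,} $q$-Eulerian polynomials and
polynomials with only real zeros, {\it Electron. J. Combin.} {\bf 15} (2008),
R17.

\bibitem{pwz} {\sc Q. Pan, Y. Wang and J. Zeng,} Counting permutations by
alternating runs via Hetyei--Reiner trees, preprint 2025, arXiv:2512.12275.

\bibitem{sagan} {\sc B. E. Sagan,} Inductive and injective proofs of log
concavity results, {\it Discrete Math.} {\bf 68} (1988), 281--292.

\bibitem{savage} {\sc C. D. Savage and M. J. Schuster,} Ehrhart series of
lecture hall polytopes and Eulerian polynomials for inversion sequences,
{\it J. Combin. Theory Ser. A} {\bf 119} (2012), 850--870.

\bibitem{shankar} {\sc U. Shankar,} A combinatorial method for log-concavity
of rows of triangular arrays, {\it Electron. J. Combin.} {\bf 33} (2026),
P3.43.

\bibitem{stanley} {\sc R. P. Stanley,} Eulerian partitions of a unit
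hypercube, in ``Higher Combinatorics'' (M. Aigner, ed.), Reidel, Dordrecht,
1977, p.~49.

\end{thebibliography}
\end{document}
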